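\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\snr}{\mathrm{SNR}}
\newcommand{\1}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\begin{document}
\title{Quantum detection in the stochastic block model: an unconditional quartic speedup, guided acyclic walks, and the Kesten--Stigum threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Starting with Hastings's algorithm for tensor PCA, a line of work has found quartic quantum speedups for planted inference problems, including community detection in hypergraphs. These speedups are measured against the best known classical algorithm. They leave open whether any standard planted model has a speedup that is provably more than quadratic.

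This paper answers the question in the query model, for the sparse stochastic block model with two communities. Let $d$ be the average degree and assume $1<\snr<\sqrt d$. Deciding whether a vertex attribute has correlation $n^{-1/4}$ with the hidden communities, or is pure noise, takes $\widetilde\Theta(n^{1/4})$ quantum queries and $\Theta(n)$ classical queries. Without attributes, distinguishing the model from an Erd\H{o}s--R\'enyi graph takes $\widetilde O(n^{1/(2+\beta)})$ quantum queries, where $\beta=\log_d\snr$, and $\Theta(n)$ classical queries, so the power of the speedup approaches $5/2$. The quantum algorithms work down to the Kesten--Stigum threshold. The guiding state used without attributes echoes the method of Abbe and Sandon, in which a vanishing bias is amplified along acyclic walks and the dominant eigenvalue is compensated. The classical lower bounds hold for all adaptive algorithms and use no complexity assumption.
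\end{abstract}

\section{Introduction}
A quadratic quantum speedup is available for many search and estimation tasks, but it is unlikely to survive the overhead of error correction \cite{Bab}. Planted inference is one of the few general sources of larger polynomial speedups. Hastings \cite{Has} gave a quartic speedup for tensor PCA. Schmidhuber, O'Donnell, Kothari and Babbush \cite{SOKB} gave one for planted $k$XOR, and Schmidhuber and Zlokapa \cite{SZ} for hypergraph community detection.

Each of these results compares a quantum algorithm with a particular classical one, and such a comparison can change. For large $k$, the classical algorithm for planted $k$XOR was later accelerated quadratically \cite{GHOS}. Provable speedups of larger order are known in the query model, but for inputs designed to exhibit them \cite{AA,BCG,MS}. This leaves the following question.

\begin{question}\label{q}
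Is there a standard planted inference problem on which quantum algorithms are provably more than quadratically faster than every classical algorithm? Can the speedup be quartic?
\end{question}

We answer both parts affirmatively for query complexity. The model is the stochastic block model (SBM) with two communities and constant average degree, accessed through adjacency lists. The word ``standard'' is informal, and our claim is about this model. We prove nothing about classical running times that exceed the input size, which is the regime of \cite{Has,SOKB,SZ}.

\subsection{Our results}
We prove the following.
\begin{enumerate}
\item Above the Kesten--Stigum (KS) threshold, a quantum algorithm tests whether a vertex attribute has correlation $\delta$ with the communities using $\widetilde O(1/\delta)$ queries. This is optimal up to logarithmic factors.
\item Above the KS threshold, a quantum algorithm distinguishes the SBM from an Erd\H{o}s--R\'enyi graph using $n^{1/2-\Omega(1)}$ queries, with an explicit exponent.
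\item If $\snr<\sqrt d$, classical algorithms need $\min(\delta^{-4},n)^{1-o(1)}$ queries for the first problem, and $\Omega(n)$ queries once $\delta\le n^{-1/4}$. They need $\Omega(n)$ queries for the second problem.
\end{enumerate}
The speedup is therefore exactly quartic for the first problem when $\delta\ge n^{-1/4}$, and more than quadratic for the second.

The guiding state for the second problem echoes the proof by Abbe and Sandon \cite{AS} that the KS threshold is efficiently achievable. They begin with a guess that is correlated with the communities only by luck. They amplify it along walks without short cycles, and they cancel the dominant eigenvalue so that it does not drown the signal. We run a similar amplification classically, by breadth-first search, and finish with a spectral filter and amplitude amplification. The lower bound uses walks as well: it reduces the likelihood ratio seen by an algorithm to a weighted count of self-avoiding walks.

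\subsection{Related literature}
The KS threshold for the SBM was predicted in \cite{DKMZ}. For two communities it was achieved in \cite{Mas,MNS,BLM}, and in general in \cite{AS}. These algorithms read the whole graph. We use the eigenvalue bound of \cite{BLM} and the Bethe Hessian of \cite{SKZ}. The way we count its negative eigenvalues, and the test vector that exhibits one, follow Mohanty, Raghavendra and Wu \cite{MRW}.

Filtering a guiding state and amplifying the result is the mechanism of \cite{Has,SOKB}. Growing a classical seed set before a quantum walk is due to Apers \cite{Ape}. For testing bipartiteness and expansion, Ambainis, Childs and Liu \cite{ACL} use about $n^{1/3}$ quantum queries against $\sqrt n$ classical ones, which is less than a quadratic gain. Ben-David et al.\ \cite{BCG} obtain an exponential speedup for a graph property built from welded trees, and ask about more natural problems. To our knowledge, no superquadratic separation was known for the SBM or another standard planted model.

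Classically, Chiplunkar et al.\ \cite{CKKMP} prove $n^{1/2+\Omega(\e)}$ lower bounds for a signed block model with noise $\e$. The linear lower bounds of \cite{BOT,Fei} come from linear equations in three variables. The effect of noise on the birthday bound is also the subject of the recent preprint \cite{WX}. We do not use that work, and we claim no priority for the classical threshold by itself. We prove the classical bound in full because we need it with attributes and up to a linear budget.

\subsection{Related models}
Whether observed metadata is related to the communities of a network is a basic question in network analysis \cite{PLC}. Our attribute model is the noisy-label model of \cite{MX}, with a vanishing correlation. Classical query models for exact recovery and planted subgraphs appear in \cite{BMOT,MVW,Hul}.

\section{Results}
Fix $d>1$ and $0<|\lambda|<1$, and put $p=d/n$. Logarithms are natural, $\widetilde O$ hides powers of $\log n$, and w.h.p.\ means with probability $1-o(1)$.

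\begin{definition}
Under $\pp_\delta$, the labels $\sigma\in\{\pm1\}^n$ are uniform. Given $\sigma$, each pair $uv$ is an edge of $G$ with probability $p(1+\lambda\sigma_u\sigma_v)$, and each vertex has an attribute $y_v\in\{\pm1\}$ of mean $\delta\sigma_v$, all independently. Under $\qq$, the graph is $G(n,p)$ and $y$ is uniform and independent of $G$. We set
\[\snr=d\lambda^2,\qquad \beta=\log_d\snr.\]
\end{definition}
With connection probabilities $a/n$ inside and $b/n$ across, $\snr=(a-b)^2/(2(a+b))$. The KS threshold is $\snr=1$.

\begin{definition}
A query returns either $y_v$ or the $i$-th smallest neighbor of $v$, with a null symbol if there is none. Quantum algorithms query in superposition. \emph{Alignment} is the problem of distinguishing $\pp_\delta$ from $\pp_0$. \emph{Detection} is the problem of distinguishing $\pp_0$ from $\qq$. The parameters are known, and the error must be at most $1/3$ under each hypothesis.
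\end{definition}

\subsection{Achieving the KS threshold with quantum queries}
\begin{theorem}\label{quantum}
Assume $\snr>1$.
\begin{enumerate}
\item[(i)] Let $\delta=n^{-\nu}$ with $0<\nu<1/2$. Alignment is solved with error $o(1)$ by $\widetilde O(1/\delta)$ quantum queries, and $\Omega(1/\delta)$ quantum queries are necessary.
\item[(ii)] Detection is solved with error $o(1)$ by $\widetilde O(n^{1/(2+\beta)})$ quantum queries.
\end{enumerate}
\end{theorem}

\subsubsection{The guided test}
Let $A$ and $D$ be the adjacency and degree matrices. Let $A^{(\ell)}_{uv}$ count the self-avoiding walks of length $\ell$ from $u$ to $v$. With $\Delta=\lceil\log n\rceil$, define
\begin{equation}\label{filter}
H_t=I-tA+t^2(D-I),\qquad F=P\!\left(\frac{H_t}{(\Delta+1)^2}\right)\frac{A^{(\ell)}}{\Delta^{2\ell}}.
\end{equation}
Here $t$ and $\ell$ are constants, and the polynomial $P$ nearly annihilates the nonnegative spectrum. They are chosen in Lemma~\ref{lfilter}, together with a number $\Lambda=(\log n)^{O(1)}$.

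\medskip\noindent
$\mathrm{Test}(G,g,\e)$, for a unit vector $g$:
\begin{enumerate}
\item Estimate $\|Fg\|$ to within $\e/(4\Lambda)$ by amplitude estimation.
\item Accept if the estimate exceeds $\e/(2\Lambda)$.
\end{enumerate}
For alignment, run $\mathrm{Test}(G,y/\sqrt n,\delta)$. For detection, let $k=\lfloor(\log_d n)/(2+\beta)\rfloor$ and proceed as follows.
\begin{enumerate}
\item Run a classical breadth-first search from the roots $1,\dots,\Delta$, reading the lists of all vertices at distance less than $k$. Let $S$ be the layer at distance $k$. Reject if $S$ is empty, or as soon as more than $d^k\log^2n$ vertices have been found.
\item Let $V'$ be the set of vertices whose lists were not read. Let $g$ be the unit vector proportional to $\1_S-\frac{|S|}{|V'|}\1_{V'}$.
\item Run $\mathrm{Test}\big(G[V'],\,g,\,\snr^{k/2}/(\sqrt n\log n)\big)$.
\end{enumerate}

\subsection{The classical barrier}
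\begin{theorem}\label{classical}
Assume $\snr<\sqrt d$, that is, $d\lambda^4<1$. Let $0<\nu\le1/4$ and $\e>0$. There is $c>0$ such that the following holds for large $n$ and all $0\le\delta\le n^{-\nu}$. If a randomized classical algorithm makes at most $N$ queries, where
\[N=cn\ \text{ if }\nu=1/4,\qquad N=n^{4\nu-\e}\ \text{ if }\nu<1/4,\]
then its acceptance probabilities under $\pp_\delta$ and $\qq$ differ by at most $\e$. This remains true if one query returns $y_v$ together with all neighbors of $v$.
\end{theorem}

\begin{corollary}\label{cor}
If $1<\snr<\sqrt d$, the query complexities are as follows.
\begin{center}
\begin{tabular}{lcc}
 & quantum & classical\\\hline
alignment, $\delta=n^{-\nu}$, $0<\nu<1/4$ & $\widetilde\Theta(n^{\nu})$ & $n^{4\nu-o(1)}$\\
alignment, $\delta=n^{-\nu}$, $1/4\le\nu<1/2$ & $\widetilde\Theta(n^{\nu})$ & $\Theta(n)$\\
detection & $\widetilde O(n^{1/(2+\beta)})$ & $\Theta(n)$
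\end{tabular}
\end{center}
In particular, both parts of Question~\ref{q} have a positive answer in the query model.
\end{corollary}

\begin{remark}
In this window $\beta$ ranges over $(0,1/2)$. For $a=6$ and $b=1$, detection takes $O(n^{0.41})$ quantum queries and $\Omega(n)$ classical ones. For alignment, the quantum algorithm uses polylogarithmically many gates per query, so the separation also holds for running time given the oracles.
\end{remark}

\section{Achieving the KS threshold: proof technique}
The attributes at the two ends of an edge have correlation $\lambda\delta^2$. Estimating it takes $\delta^{-4}$ classical samples, or $\delta^{-2}$ steps of quantum mean estimation. The second quadratic gain comes from removing the noise before estimating anything. The unit vector $y/\sqrt n$ is $\delta\sigma/\sqrt n$ plus noise spread over $n$ directions. A filter that keeps only $O(1)$ directions, and does not kill $\sigma$, leaves a vector of norm about $\delta$. That norm is visible after about $1/\delta$ steps.

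The nonbacktracking operator isolates such directions down to the KS threshold, but it is not normal. We use the Hermitian matrix $H_t$ in its place, which has at most two negative eigenvalues. The vector $\sigma$ need not have negative energy for $H_t$. After a constant number of acyclic amplification steps, $A^{(\ell)}\sigma$ does.

Without attributes, the guide comes from luck. The random label imbalance of the roots grows by $d\lambda$ per layer, while the layers grow by $d$. So $d^k$ classical queries buy a guide of overlap about $\snr^{k/2}/\sqrt n$. Subtracting its mean compensates for the dominant eigenvalue, which is present under both hypotheses. Balancing $d^k$ against $\sqrt n/\snr^{k/2}$ gives the exponent $1/(2+\beta)$.

\section{The classical barrier: proof technique}
Two attributes at distance $j$ have correlation $\delta^2\lambda^j$. A typical explored tree with $N$ vertices has at most about $Nd^{j/2}$ pairs at distance $j$. The information gathered should thus be of order $N\delta^4\sum_j(\sqrt d\,\lambda^2)^j$, and the series converges when $d\lambda^4<1$. Cycles contribute in the same way, with $1/n$ in place of $\delta^4$.

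The difficulty is adaptivity. The likelihood ratio $L$ is a signed sum over even subgraphs. Its terms are not orthogonal when the algorithm chooses where to look. We compare $L$ with a positive sum $Z$ over the same subgraphs, in which an edge has weight $\mu$ slightly above $\lambda^2$. In the ratio $L^{2r}/Z^{r-1}$ an edge has effective weight about $\mu(\lambda^2/\mu)^r$. For large $r$ this is so small that we can afford to sum over the whole graph, whatever the algorithm does. It then remains to bound $Z$ by counting self-avoiding walks.

\section{Open problems}
{\bf Optimality.} Is $1/(2+\beta)$ the right quantum exponent for detection? We have no matching lower bound.

\noindent{\bf Below the threshold.} We expect that alignment needs $\delta^{-2+o(1)}$ quantum queries when $\snr<1$. The speedup would then jump from quadratic to quartic at the KS threshold.

\noindent{\bf Extensions.} Our classical bound uses two communities. It would be interesting to extend it to general block models, and to find a standard model with a speedup beyond quartic.

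\section{Proofs}
\subsection{Achieving the KS threshold}
A unitary \emph{block-encodes} a matrix if that matrix is its top left block. We use three published results.
\begin{enumerate}
\item[(A)] \cite[Theorems 3 and 4]{BLM} Let $G$ be $G(n,p)$, or the SBM conditioned on labels with $|\sum_v\sigma_v|\le n^{2/3}$. For fixed $\e>0$, w.h.p.\ the nonbacktracking matrix $B$ has at most two eigenvalues of modulus above $\sqrt d+\e$, counted with multiplicity.
\item[(B)] \cite{GSLW} Suppose a symmetric matrix $X$ has at most $s$ nonzero entries per row, each of modulus at most $x$. Then $X/(sx)$ can be block-encoded with $O(1)$ calls to a routine that lists a row. If a Hermitian $X$ is block-encoded and a real polynomial satisfies $|P|\le1/2$ on $[-1,1]$, then $P(X)$ can be block-encoded with $O(\deg P)$ uses. For $0<\gamma<1$ there is such a $P$ of degree $O(\gamma^{-1}\log n)$ with $P\ge1/4$ on $[-1,-\gamma]$ and $|P|\le1/n$ on $[0,1]$.
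\item[(C)] \cite{BHMT} Given a block-encoding of $F$ and a circuit preparing $g$, one can estimate $\|Fg\|$ within $\e$, with failure probability $1/n$, using each $O(\e^{-1}\log n)$ times.
\end{enumerate}

The local limit of the SBM is the \emph{broadcast tree}. Its root has a uniform label. Each vertex has $\mathrm{Poisson}(d)$ children, and each child copies its parent's label with probability $(1+\lambda)/2$ and flips it otherwise. Let $m_j$ be the sum of the labels at depth $j$, and put $\theta=d\lambda$. Then $m_j/\theta^j$ is a martingale and $\E m_j^2=d\,\E m_{j-1}^2+\theta^{2j}$. For $\snr>1$ it follows, as in \cite{KS}, that
\begin{equation}\label{ks}
m_j/\theta^j\to W\text{ in }L^2,\qquad \E[W\mid\sigma_{\rm root}]=\sigma_{\rm root},\qquad \E W^2=\kappa:=\frac{\theta^2}{\theta^2-d}.
\end{equation}

\begin{lemma}\label{lfilter}
Assume $\snr>1$. One can choose $t,\ell,P$ in \eqref{filter} and $\Lambda=(\log n)^{O(1)}$ so that, for $G$ as in (A), w.h.p.:
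\begin{enumerate}
\item[(a)] $F$ is block-encoded with $(\log n)^{O(1)}$ queries;
\item[(b)] the Frobenius norm of $F$ is at most $1$;
\item[(c)] in the SBM, $\|F\sigma\|\ge\sqrt n/\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{quantum}]
By (a) and (C), $\mathrm{Test}(G,g,\e)$ uses $\widetilde O(1/\e)$ queries and preparations of $g$. Suppose that, given $G$ and $\sigma$, the vector $g$ has mean $\bar g$ and covariance at most $(3/n)I$. On the event (b), the conditional mean of $\|F(g-\bar g)\|^2$ is at most $3/n$. Hence w.h.p.
\begin{equation}\label{noise}
\|Fg-F\bar g\|\le \log n/\sqrt n.
\end{equation}
Assume $\e\ge n^{-1/2+\Omega(1)}$. By \eqref{noise}, the test rejects w.h.p.\ if $\bar g=0$. By \eqref{noise} and (c), it accepts w.h.p.\ if $\bar g$ is within $O(n^{-1/2})$ of $\e'\sigma/\sqrt n$ for some $|\e'|\ge\e$.

\emph{Alignment.} The state $g=y/\sqrt n$ is prepared with $O(1)$ queries. Its conditional covariance is at most $I/n$. Its conditional mean is $\delta\sigma/\sqrt n$ under $\pp_\delta$ and $0$ under $\pp_0$. This proves the upper bound in (i).

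For the lower bound we use a standard hybrid argument (compare \cite{Bel}). Fix $G$ and $\sigma$. Hold $y$ in an extra register, in the product state $\psi_\delta$ whose amplitudes are the square roots of the probabilities of $y$, and control the attribute queries on this register. We have $\psi_\delta=R\psi_0$, where $R=\bigotimes_vR_v$ and $R_v$ rotates qubit $v$ by an angle of at most $\delta$. An attribute query is block diagonal in $v$, and its $v$-th block touches only qubit $v$ of the register. Its commutator with $R$ therefore has norm at most $2\delta$. All other operations commute with $R$. After $N$ queries, the final state under $\pp_\delta$ is within $2\delta N$ of $R$ applied to the final state under $\pp_0$. Since $R$ does not affect the output, the advantage is at most $2\delta N$.

\emph{Detection.} The search costs $\widetilde O(d^k)$ queries, and $d^k=\Theta(n^{1/(2+\beta)})=n^{1/2-\Omega(1)}$. Afterwards $g$ is known, so preparing it is free of queries. The test costs $\widetilde O(\sqrt n/\snr^{k/2})=\widetilde O(n^{1/(2+\beta)})$.

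Consider $\pp_0$. W.h.p., throughout the search there are $n/2+O(\sqrt n\log n)$ undiscovered vertices of each label. The new neighbors of a vertex can then be coupled with the children in the broadcast tree, with error $O(\log n/\sqrt n)$. So the search agrees w.h.p.\ with $\Delta$ independent broadcast trees. By Markov's inequality it finds at most $d^k\log^2n$ vertices w.h.p. Put $s=|S|$ and $m=\sum_{v\in S}\sigma_v$. By \eqref{ks} and the Lindeberg central limit theorem, $m/(\theta^k\sqrt\Delta)$ is asymptotically $N(0,\kappa)$. Thus $|m|\ge|\theta|^k$ w.h.p.

Condition on $\sigma$, $V'$, $s$ and $m$, and put $n'=|V'|$. No pair inside $V'$ has been examined, so $G[V']$ is a block model independent of $S$. Its edge probabilities have denominator $n$ instead of $n'$. This changes its law by $O((n-n')^2/n)=o(1)$ in relative entropy, so Lemma~\ref{lfilter} applies to it.

By symmetry, $S$ consists of independent uniform subsets of the two communities of $V'$, of sizes $(s\pm m)/2$. These communities have sizes $n'/2+O(\sqrt n\log n)$ w.h.p. Hence $\1_S$ has covariance at most $(2+o(1))(s/n')I$, and $g$ has covariance at most $(3/n')I$. Also, the mean of $\1_S-(s/n')\1_{V'}$ is $(m/n')\sigma$ up to $O(s\,n^{-3/2}\log n)$ in each coordinate. The norm of that vector is $\sqrt{s(1-s/n')}$. So $\bar g$ is within $o(n^{-1/2})$ of $\e'\sigma/\sqrt{n'}$, where
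\[|\e'|\ge\frac{|m|}{\sqrt{sn}}\ge\frac{\snr^{k/2}}{\sqrt n\log n}.\]
The test accepts w.h.p. Under $\qq$, either the first step rejects, or $S$ is a uniform subset of $V'$ independent of $G[V']$. Then $\bar g=0$, the same covariance bound holds, and the test rejects w.h.p.
\end{proof}

\subsubsection{The filter}
\begin{proof}[Proof of Lemma~\ref{lfilter}]
Let $x=A^{(\ell)}\sigma$. Summing over directed edges,
\[\langle x,H_tx\rangle=(1-t^2)\sum_vx_v^2+\sum_{(u,v)}\big(t^2x_u^2-t\,x_ux_v\big).\]
For fixed $\ell$, each summand depends on a neighborhood of bounded radius and is bounded by a polynomial in its size. These sizes have bounded moments. By local convergence, the averages converge in probability to their values on the broadcast tree.

Seen from an edge $(u,v)$, the limit consists of two broadcast trees whose root labels have correlation $\lambda$. There $x_u=m_\ell+m'_{\ell-1}$ and $x_v=m'_\ell+m_{\ell-1}$. Divide by $\theta^\ell$ and let $\ell\to\infty$. By \eqref{ks}, these tend in $L^2$ to $W+W'/\theta$ and $W'+W/\theta$, where $\E WW'=\lambda$. So $\langle x,H_tx\rangle/(n\theta^{2\ell})$ tends, as $n\to\infty$ and then $\ell\to\infty$, to
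\[(1-t^2)\kappa+dt^2\Big(\kappa+\frac{2\lambda}\theta+\frac\kappa{\theta^2}\Big)-dt\Big(\lambda+\frac{2\kappa}\theta+\frac\lambda{\theta^2}\Big).\]
Put $t=\omega/\theta$ and use $d\kappa/\theta^2=\kappa-1$. The expression factors as
\[(\omega-1)\big((\kappa-1+\theta^{-2})\,\omega-\kappa\big).\]
Since $\theta^2>d>1$, we can fix $\omega$ slightly above $1$ so that this is negative and $|t|<1/\sqrt d$. Then we can fix $\ell$ and $\gamma\in(0,1)$ such that w.h.p.\ in the SBM
\begin{equation}\label{neg}
\langle x,H_tx\rangle\le-2\gamma\|x\|^2,\qquad\|x\|^2\ge n.
\end{equation}

W.h.p.\ all degrees are at most $\Delta$. Put $\alpha=(\Delta+1)^2$, so that $\|H_t\|\le\alpha$ and $\|A^{(\ell)}\|\le\Delta^{2\ell}$. Take $P$ from (B) with gap $\gamma/\alpha$. A row of $H_t$ or $A^{(\ell)}$ can be listed with $\Delta^{O(\ell)}$ queries, so (B) gives (a).

For (b), use the Ihara--Bass identity $\det(I-zB)=(1-z^2)^{|E|-n}\det H_z$. For real $z$, the eigenvalues of $H_z$ can be chosen analytic in $z$, and they all equal $1$ at $z=0$. If $j$ of them are negative at $z=t$, then $\det H_z$ has at least $j$ zeros between $0$ and $t$, counted with multiplicity. So $B$ has $j$ eigenvalues of modulus above $1/|t|>\sqrt d$, and (A) gives $j\le2$. The squared Frobenius norm of $F$ is therefore at most $2\cdot\frac14+n\cdot n^{-2}\le1$.

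For (c), let $\Pi$ project onto the eigenvalues of $H_t$ in $(-\infty,-\gamma]$. Then $\langle x,H_tx\rangle\ge-\gamma\|x\|^2-\alpha\|\Pi x\|^2$, so \eqref{neg} gives $\|\Pi x\|^2\ge\gamma n/\alpha$. Since $\|F\sigma\|\ge\|\Pi x\|/(4\Delta^{2\ell})$, we may take $\Lambda=4\Delta^{2\ell}\sqrt{\alpha/\gamma}$.
\end{proof}

\subsection{The classical barrier}
Fix the random bits of the algorithm, and give it the stronger queries of Theorem~\ref{classical}. Add an auxiliary vertex $0$, and regard $y_v$ as the value of the pair $0v$. Other pairs are called \emph{ordinary}, and $A_e$ is the indicator that the ordinary pair $e$ is an edge.

Split a query of $v$ into \emph{steps}. The first step reveals $0v$. Each later step reveals one unrevealed ordinary pair containing $v$, in a fixed order. A vertex is \emph{discovered} once it is queried or lies on a revealed edge. We halt if $M$ vertices have been discovered. The \emph{explored graph} consists of the discovered vertices and the revealed edges when the process ends. In this section, expectations are under $\qq$.

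Fix $\mu>\lambda^2$ with $d\mu^2<1$. Let $r\ge2$ be an integer and $K\ge1$ a constant, both chosen below, and put
\[w=(2r-1)^2\,n^{-2\nu+(1-4\nu)/(2r-2)}.\]
We take $r$ large enough that $w=o(1)$. Note that $w^2\ge1/n$. Give each pair a signed weight $\gamma_e$ and a positive weight $w_e$:
\[\gamma_e=\lambda\frac{A_e-p}{1-p},\quad w_e=\mu A_e+\frac Kn\quad(e\text{ ordinary}),\qquad\gamma_{0v}=\delta y_v,\quad w_{0v}=w.\]
For $I\subseteq\{0,\dots,n\}$, define
\[c_i(I)=\sum_{E'}\prod_{e\in E'}\gamma_e,\qquad z_i(I)=\sum_{E'}\prod_{e\in E'}w_e.\]
Both sums run over the sets $E'$ of pairs revealed in the first $i$ steps whose set of odd-degree vertices is $I$. If step $i+1$ reveals $e$, then
\begin{equation}\label{rec}
c_{i+1}(I)=c_i(I)+\gamma_ec_i(I\triangle e),\qquad z_{i+1}(I)=z_i(I)+w_ez_i(I\triangle e).
\end{equation}
Given $\sigma$, the likelihood ratio of the pair $uv$ is $1+\gamma_{uv}\sigma_u\sigma_v$, and that of $0v$ is $1+\gamma_{0v}\sigma_v$. Averaging the product over $\sigma$ shows that $L_i:=c_i(\emptyset)$ is the likelihood ratio of $\pp_\delta$ to $\qq$ after $i$ steps.

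Put $Z_i=z_i(\emptyset)$, and let $Z$ be its final value. We have $z_i(I)=\E_\sigma[\prod_{v\in I}\sigma_v\prod_{uv}(1+w_{uv}\sigma_u\sigma_v)]$, with $\sigma$ uniform on $\{\pm1\}^{n+1}$ and $uv$ ranging over revealed pairs. All weights are at most $1$ for large $n$, so $z_i(I)\le Z_i$. Hence $Z_i\le Z_{i+1}\le2Z_i$. Finally, let
\[T=\sum_\pi\mu^{|\pi|},\]
summed over the directed self-avoiding paths of the explored graph, including those of length zero.

\begin{lemma}\label{lmoment}
Let $0<\eta\le1/2$. For every large $r$ there is $K$ such that, for large $n$ and every stopping time $\tau$, we have $\E[L_\tau^{2r}/Z_\tau^{r-1}]\le e^{2\eta}$.
\end{lemma}
\begin{lemma}\label{lcycle}
$\qq(Z>e^\eta)\le Cw^2\,\E T$, where $C$ depends only on $d,K,\eta$.
\end{lemma}
\begin{lemma}\label{lpath}
For every large $q$ there are $c',C>0$ such that $\E T\le CM(n/M)^{1/q}$ whenever $M\le c'n$.
\end{lemma}

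\begin{proof}[Proof of Theorem~\ref{classical}]
We may assume $\e<4\nu$. Take $\eta$ small in terms of $\e$, and take $r,q$ large with $1/(r-1)+1/q<\e$. Set $M=\lceil(1+d)N/\eta\rceil$. A query discovers at most $1+d$ vertices in expectation, so the budget $M$ is reached with $\qq$-probability at most $\eta$.

By Lemma~\ref{lpath}, $w^2\E T=O((M/n)^{1-1/q})$ if $\nu=1/4$, and $w^2\E T=o(1)$ if $\nu<1/4$. For small $c$ and large $n$, Lemma~\ref{lcycle} thus gives $\qq(Z>e^\eta)\le\eta$.

Let $\tau$ be the first step at which $Z_i>e^\eta$, or the last step if there is none. Then $Z_\tau\le2e^\eta$. By Lemma~\ref{lmoment} and H\"older's inequality,
\[\E[L_\tau^2\1\{Z_\tau\le e^\eta\}]\le e^{2\eta},\qquad \E[L_\tau^2\1\{Z_\tau>e^\eta\}]\le2e^{2\eta}\eta^{1-1/r}.\]
So $\E L_\tau^2\le1+O(\sqrt\eta)$. The laws of the stopped transcript under $\pp_\delta$ and $\qq$ are therefore within $O(\eta^{1/4})$ in total variation. With $\qq$-probability at least $1-2\eta$, this transcript contains the whole run and determines the output. Each of the two outputs thus has $\pp_\delta$-probability at least its $\qq$-probability minus $O(\eta^{1/4})$, which proves the theorem.
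\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For the classical lower bounds, apply Theorem~\ref{classical} to $\pp_\delta$ and to $\pp_0$. For the $O(n)$ upper bounds, read the input and simulate the quantum algorithm.

If $\nu<1/4$, take $N=\lceil C\delta^{-4}\rceil$ and compute $\sum_{v\le N<u}A_{uv}y_uy_v$, which costs $O(N)$ queries w.h.p. Its mean is $(1+o(1))Nd\lambda\delta^2$ under $\pp_\delta$ and $0$ under $\pp_0$. Terms on disjoint pairs are independent, and two distinct terms sharing a vertex have covariance $O(p^2)$. So the variance is $O(N)$, and Chebyshev's inequality applies for large $C$.
\end{proof}

\subsubsection{A supermartingale for adaptive queries}
\begin{proof}[Proof of Lemma~\ref{lmoment}]
Let $h(a,x)=a^{2r}/x^{r-1}$, with $h(0,0)=0$. Put $\eta_e=\eta/n$ for ordinary pairs and $\eta_{0v}=n^{-1/2}$. We first prove the one-step inequality
\begin{equation}\label{one}
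\E\,h(a+\gamma_ea',\,x+w_ex')\le h(a,x)+\eta_eh(a',x').
\end{equation}
Here $a,a'$ are real and $x,x'\ge0$, with $a=0$ if $x=0$ and $a'=0$ if $x'=0$. The case $x'=0$ is trivial, so assume $x'>0$.

\emph{Pairs $0v$.} Bonami's two-point inequality gives $\E(a+\delta y_va')^{2r}\le(a^2+(2r-1)\delta^2a'^2)^r$. The function $(s,x)\mapsto s^r/x^{r-1}$ is convex and homogeneous of degree one, hence subadditive. So \eqref{one} holds with coefficient $((2r-1)\delta^2)^r/w^{r-1}$, which is at most $n^{-1/2}$ by the choice of $w$.

\emph{Ordinary pairs.} Choose $b\ge1$ with $\chi:=(|\lambda|+1/b)^2/\mu<1$, and take $r$ so large that $d\mu\chi^r\le\eta/3$. Below, $C$ denotes constants that do not depend on $K$ or $n$. By scaling we may assume $x+Kx'/n=1$, so that $x'\le n$. Put $u=a^2$ and $v=a'^2/x'$. Then $h(a',x')=x'v^r$.

For large $n$ we have $(pa')^2=p^2x'v\le v$. By Taylor's theorem, the case $A_e=0$ contributes
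\[(1-p)\Big(a-\frac{p\lambda a'}{1-p}\Big)^{2r}\le(1-p)u^r-2rp\lambda a'a^{2r-1}+Cp^2x'(u^r+v^r).\]
The case $A_e=1$ contributes $p$ times
\[\frac{(a+\lambda a')^{2r}}{(1+\mu x')^{r-1}}\le u^r+2r\lambda a'a^{2r-1}+Cx'vu^{r-1}+\mu\chi^rx'v^r.\]
To check this when $|a'|\le b|a|$, drop the denominator and use Taylor's theorem. When $|a'|>b|a|$, the left side is at most $\mu\chi^rx'v^r$, and $|2r\lambda a'a^{2r-1}|\le2rx'vu^{r-1}$.

Add the two contributions. The linear terms cancel, and Young's inequality gives $Cvu^{r-1}\le\frac\eta{3d}v^r+C'u^r$. For large $n$ the total is at most
\[u^r(1+K_0x'/n)+(\eta/n)\,x'v^r,\]
with $K_0$ independent of $K$. Take $K=\max(K_0,1)$. If $x>0$, then $1+Kx'/n\le1/x\le1/x^{r-1}$. If $x=0$, then $u=0$. In both cases \eqref{one} follows.

\emph{The supermartingale.} Let $Y_i(I)=\sum_{E'}\prod_{e\in E'}\eta_e$, where $E'$ now runs over sets of pairs \emph{not} revealed in the first $i$ steps whose odd-degree set is $I$. Define
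\[\mathcal M_i=\sum_Ih(c_i(I),z_i(I))\,Y_i(I).\]
The next pair $e$ is determined by the past, and $Y_i(I)=Y_{i+1}(I)+\eta_eY_{i+1}(I\triangle e)$. By \eqref{rec} and \eqref{one}, $\mathcal M_i$ is a supermartingale. Also $\mathcal M_i\ge L_i^{2r}/Z_i^{r-1}$, since $Y_i(\emptyset)\ge1$.

An even subgraph is an edge-disjoint union of cycles. So $\log\mathcal M_0=\log Y_0(\emptyset)$ is at most the total $\eta_e$-weight of all cycles. Cycles avoiding $0$ contribute at most $\sum_{j\ge3}\eta^j/(2j)\le\eta$. Cycles through $0$ contribute at most $\frac1{2n}\sum_{j\ge1}n^{j+1}(\eta/n)^j\le\eta$. Optional stopping finishes the proof.
\end{proof}

\subsubsection{From cycles to paths}
\begin{proof}[Proof of Lemma~\ref{lcycle}]
As above, $\log Z$ is at most the total $w_e$-weight of the cycles of revealed pairs. Expand each ordinary weight into a \emph{real} part $\mu A_e$ and a \emph{virtual} part $K/n$.

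Let $\Sigma$ be the weight of the cycles that avoid $0$ and use only real parts. Charge each such cycle to its last revealed edge. When a pair $e$ is revealed, the expected increase of $\Sigma$ is $p\mu$ times the current weight of the paths joining the ends of $e$. Each pair is revealed at most once and path weights only increase, so $\E\Sigma\le p\,\E T$.

Every other cycle consists of paths of the explored graph joined by connectors, with possibly one visit to $0$. A connector is either one virtual pair, or two virtual pairs through an undiscovered vertex. This is because every revealed pair has a discovered end. The connectors between two given vertices have total weight at most $(K+K^2)/n$. Put $\xi=(K+K^2)T/n$. If $\xi\le1/2$, then
\[\log Z\le\Sigma+\sum_{j\ge1}\xi^j+w^2T\sum_{j\ge0}\xi^j\le\Sigma+2\xi+2w^2T.\]
The lemma follows from Markov's inequality and $1/n\le w^2$.
\end{proof}

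\subsubsection{Counting self-avoiding walks}
\begin{proof}[Proof of Lemma~\ref{lpath}]
Under $\qq$ the attributes are independent of $G$, so we fix them. Suppose the query of $v$ reveals an edge $vu$. If $u$ was undiscovered, call $v$ the parent of $u$. Otherwise call the edge a \emph{collision}. The parent edges form a rooted forest.

Write $x\succeq z$ if $x$ is $z$ or a descendant of $z$, and $|x-z|$ for their distance in the forest. Let $\mathrm{col}(x)$ count the collisions at $x$. Choose $\rho<1/d$ and $\rho'<1$ with $\zeta:=\mu/\sqrt{\rho\rho'}<1$. Define
\[X_z=\sum_{x\succeq z}\rho^{|x-z|}(1+\mathrm{col}(x)),\]
with $X_z=0$ if $z$ is undiscovered.

\emph{Step 1: traversing a path in both directions.} A path $\pi$ with $j$ collisions splits into $j+1$ segments of the forest. Segment $i$ climbs $k_i$ edges to a top vertex $z_i$ and then descends $k_i'$ edges.

Consider the following random walk from a given vertex. Climb $k$ edges with probability $(1-\rho')\rho'^k$, failing if this passes a root. From the vertex $z$ reached, choose either a descendant $x$ at which to stop, or a descendant $x$ together with a collision at $x$. Each option has probability $\rho^{|x-z|}/X_z$. In the second case, cross the collision and repeat. Started at the first vertex of $\pi$, this walk produces $\pi$ with probability at least
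\[f(\pi)=\prod_{i=0}^j(1-\rho')\rho'^{k_i}\rho^{k_i'}/X_{z_i}.\]
Hence $\sum_\pi f(\pi)\le M$.

Let $\bar\pi$ be the reversed path and put $\bar f(\pi)=\sqrt{f(\pi)f(\bar\pi)}$. Then $\bar f\le1$, and $\sum_\pi\bar f(\pi)\le M$ by Cauchy--Schwarz. Since $\sum_i(k_i+k_i')\le|\pi|$,
\[\mu^{|\pi|}\le\bar f(\pi)\Psi(\pi),\qquad\text{where }\Psi(\pi)=\zeta^{|\pi|}\prod_{i=0}^j\frac{X_{z_i}}{1-\rho'}.\]
H\"older's inequality gives $T\le M^{1-1/q}U^{1/q}$, with $U=\sum_\pi\Psi(\pi)^q$. By Jensen's inequality it suffices to show $\E U=O(n)$.

\emph{Step 2: planting the path.} Let $\Gamma$ be a uniform directed path of length $l<M$ in the complete graph, independent of $G$. Let $\E_l$ denote expectation when the algorithm is run on $G\cup\Gamma$. Conditioning $G$ to contain a given path amounts to adding that path, so
\[\E U\le\sum_{l<M}nd^l\,\E_l\big[\1\{\Gamma\text{ is explored}\}\Psi(\Gamma)^q\big].\]
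Let $J$ count the vertices of $\Gamma$ that are discovered otherwise than through an edge of $\Gamma$. Each top vertex is of this kind, so $J\ge j+1$. For $0<\vartheta\le1$ we have $x^q\le(q/\vartheta)^qe^{\vartheta x}$. With $B_0=(q/(\vartheta(1-\rho')))^q$, this gives
\[\Psi(\Gamma)^q\le\zeta^{ql}B_0^J\exp\Big(\vartheta\sum_{z\in\Gamma}X_z\Big).\]
We show below that, for some $\vartheta$ independent of $q$ and for $c'=\min(1/3,\,1/(2B_0^2))$,
\begin{equation}\label{two}
\E_lB_0^{2J}\le e^{l+1},\qquad\E_l\exp\Big(2\vartheta\sum_{z\in\Gamma}X_z\Big)\le e^{l+1}.
\end{equation}
Cauchy--Schwarz then gives $\E U\le en\sum_l(ed\zeta^q)^l$, which is $O(n)$ for large $q$.

\emph{Step 3: the first bound in \eqref{two}.} Condition on $G$ and expose $\Gamma$ gradually. When a vertex is discovered, expose whether and where it lies on $\Gamma$. When a vertex of $\Gamma$ is queried, expose its neighbors on $\Gamma$. At most $M+2$ vertices are ever exposed. Given the past, the unexposed positions of $\Gamma$ are uniformly placed among the unexposed vertices.

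An undiscovered vertex that is exposed as a neighbor on $\Gamma$ can only be discovered in the current query, through an edge of $\Gamma$. So $J$ increases only when an unexposed vertex is discovered. This happens at most $M$ times. Each time, the vertex lies on $\Gamma$ with conditional probability at most $(l+1)/(n-M-2)\le2(l+1)/n$. Hence
\[\E_lB_0^{2J}\le\exp\big(2B_0^2(l+1)M/n\big)\le e^{l+1}.\]

\emph{Step 4: the second bound in \eqref{two}.} Now condition on $\Gamma$. For a discovered vertex $x$, let
\[\phi(x)=\sum_{z\in\Gamma:\,x\succeq z}\rho^{|x-z|}\le b_0:=\frac1{1-\rho}.\]
This value is known as soon as $x$ is discovered. Put $\Phi=\sum_x\phi(x)$ and $\Xi=\sum_x\phi(x)\mathrm{col}(x)$, so that $\sum_{z\in\Gamma}X_z=\Phi+\Xi$.

Fix $\e_0\in(0,1)$ with $\chi_0:=d(\rho+\e_0)<1$. Consider the steps $i$ at which the query of some $v$ reveals an ordinary pair $vu$ that is not an edge of $\Gamma$. Let $A_i$ be the revealed indicator, and set
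\[g_i=\rho\phi(v)+\e_0(\phi(v)+\phi(u))\1\{u\text{ is already discovered}\}\in[0,3b_0].\]
The weight $g_i$ is determined by the past, and given the past $A_i$ is Bernoulli$(p)$. A discovered vertex $x\notin\Gamma$ has $\phi(x)=\rho\phi(\text{parent})$, or $\phi(x)=0$ if it is a root. The vertices of $\Gamma$ contribute at most $b_0(l+1)$ to $\Phi$, and its edges contribute at most $2b_0l$ to $\Xi$. Therefore
\[\sum_ig_iA_i\ge\Phi+\e_0\Xi-3b_0(l+1),\qquad p\sum_ig_i\le d\rho\Phi+\e_0pM\Phi\le\chi_0\Phi.\]
Choose $0<s\le1/(3b_0)$ such that $e^{sx}-1\le sx/\sqrt{\chi_0}$ on $[0,3b_0]$. The partial products of $\exp(sg_iA_i-spg_i/\sqrt{\chi_0})$ form a supermartingale, so the full product has mean at most $1$. It follows that
\[\E_l\exp\big(s(1-\sqrt{\chi_0})\Phi+s\e_0\Xi\big)\le e^{l+1}.\]
Taking $2\vartheta=s\min(1-\sqrt{\chi_0},\e_0)$ completes the proof.
\end{proof}

\end{document}
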